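\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\an}[1]{\|#1\|_{\mathrm A}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A Sparser Johnson-Lindenstrauss Transform\\ with a Nearly Optimal Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane and Nelson gave a Johnson-Lindenstrauss transform of optimal dimension with $O(\eps^{-1}\log(1/\delta))$ non-zero entries per column and a seed of $O(\log(1/\delta)\log d)$ bits. We keep this dimension and sparsity and shorten the seed to $O(\log d+\log(1/\delta)\log\log\min\{d,1/\delta\})$ bits, with no dependence on $\eps$. For small $\eps$ or very small $\delta$ this improves even on the best dense construction. When $\delta\ge\eps^{O(1)}$ we also lower the sparsity to $O(\eps^{-1}\sqrt{\log(1/\delta)})$. We prove a sparsity lower bound that matches this once $\delta\ll1/\log^2(1/\eps)$, and that improves the Nelson-Nguyen bound, for distributions of optimal dimension, by a factor of $\sqrt{\log(1/\eps)}$.
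\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the following form of the Johnson-Lindenstrauss lemma.

\begin{lemma}[JL Lemma \cite{JL84}]\label{lem:jl}
Let $d\ge2$ and $0<\eps,\delta<1/2$. For some $k=O(\eps^{-2}\log(1/\delta))$ there is a random matrix $A\in\R^{k\times d}$ such that every unit vector $x\in\R^d$ satisfies
\[ \Pr_A\big[\,|\|Ax\|_2^2-1|>\eps\,\big]<\delta . \]
\end{lemma}

We call the law of such a matrix a \emph{JL distribution}. The value of $k$ is optimal whenever it is below $d$ \cite{JW13,KMN11}. Two other costs remain: the \emph{sparsity} $s$, which is the largest number of non-zero entries in a column, and the \emph{seed length}, which is the number of random bits used to sample $A$. Kane and Nelson \cite{KN10} first made both small at once. Later work improved one cost or the other, as the table shows. Every row has optimal $k$, constant factors are omitted, and $p=\log(1/\delta)$.

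\begin{center}
\begin{tabular}{lll}
\hline
 & sparsity & seed length\\
\hline
Kane-Nelson \cite{KN10} & $\eps^{-1}p\log(k/\delta)$ & $\log(k/\delta)\log d$\\
Kane-Nelson \cite{KN14} & $\eps^{-1}p$ & $p\log d$\\
Kane-Meka-Nelson \cite{KMN11} & dense & $\log d+p\log(p/\eps)$\\
This paper & $\eps^{-1}p$ & $\log d+p\log\min\{p,\log d\}$\\
This paper, for $\delta\ge\eps^{O(1)}$ & $\eps^{-1}\sqrt p$ & $\log d+p\log\min\{p,\log d\}$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $d\ge2$ and $0<\eps,\delta<1/2$. There is a JL distribution with $k=O(\eps^{-2}\log(1/\delta))$, seed length
\[ O\big(\log d+\log(1/\delta)\cdot\log\log\min\{d,1/\delta\}\big), \]
and sparsity
\begin{enumerate}
\item[(a)] $s=O(\eps^{-1}\log(1/\delta))$, for all values of the parameters;
\item[(b)] $s=O(\eps^{-1}\sqrt{\log(1/\delta)})$, if $\delta\ge\eps^c$ for a constant $c$ (the implied constants then depend on $c$).
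\end{enumerate}
Given the seed, the non-zero entries of any column can be listed in time $s\cdot\poly(\log(d/\delta))$.
\end{theorem}

Any JL distribution with $k\le d^{0.99}$ needs $\Omega(\log(d/\delta))$ random bits \cite{KN10}. For such $k$ our seed is therefore within a factor $O(\log\log d)$ of optimal for all $\eps$ and $\delta$, and it is optimal when $\log(1/\delta)\le\log d/\log\log d$. For example, if $\eps=d^{-0.1}$ and $\delta=1/d$, the three earlier constructions all use $\Theta(\log^2d)$ bits. Ours uses $O(\log d\log\log d)$ bits and is sparser than that of \cite{KN14} by a factor $\sqrt{\log d}$.

The square root in (b) cannot be improved.

\begin{theorem}\label{thm:lower}
For every $K\ge1$ there is $c_K>0$ with the following property. Suppose that $\eps\le1/4$, $\delta\le c_K/\log^2(1/\eps)$, $d\ge(\eps\delta)^{-4}$ and $k\le K\eps^{-2}\log(1/\delta)$. Then every JL distribution on $k\times d$ real matrices has sparsity
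\[ s\ge c_K\cdot\frac{\eps^{-1}\log(1/\delta)}{\sqrt{\min\{\log(1/\delta),\log(1/\eps)\}}} . \]
\end{theorem}

Thus for $\eps^{O(1)}\le\delta\ll1/\log^2(1/\eps)$ and large $d$, Theorem~\ref{thm:main} is optimal in dimension, sparsity and seed length simultaneously. Theorem~\ref{thm:lower} is proved in Appendix~\ref{sec:lower}.

We do not reach the optimum everywhere. We have not been able to obtain seed length $O(\log(d/\delta))$ for all parameters; in particular, for constant $\eps$ and $\delta=1/d$ our seed only ties that of \cite{KMN11}. Also, when $\delta=\eps^{\omega(1)}$ a factor $\sqrt{\log(1/\eps)}$ separates our two bounds on the sparsity.

The main ingredient is a generator for Bernstein's inequality (Theorem~\ref{thm:gen}). It shortens a sum in rounds, and in each round it charges the few terms that collide badly to an additive error. These errors form a geometric series, so only a constant factor is lost overall. Our matrix is a stack of blocks, each with one non-zero entry per column. The blocks use constant-wise independent hashing, and the generator supplies their seeds. Part (b) comes from placing the non-zero entries along Reed-Solomon codewords.

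\paragraph{Implication for the streaming model.} To maintain $Ax$ under updates $x_i\leftarrow x_i+v$, one stores $k$ counters and the seed, and changes $s$ counters per update. With Theorem~\ref{thm:main} no entry of $A$ needs to be stored, each counter is located in time $\poly(\log(d/\delta))$, and for $\delta\ge\eps^{O(1)}$ an update changes only $O(\sqrt k)$ counters.

\section{Related Work}\label{sec:related}

Earlier work falls into two groups, according to which cost it reduces.

\subsection{Works on sparse JL embeddings}

Dasgupta, Kumar and Sarl\'os \cite{DKS10} gave the first JL distribution whose sparsity is nearly linear in $1/\eps$. Its analysis was sharpened in \cite{KN10,BOR10}. The bound $O(\eps^{-1}\log(1/\delta))$ is due to Kane and Nelson \cite{KN14}, who also showed that it is tight for their constructions. We use their block construction, and the idea of choosing the positions of the non-zero entries from a code is theirs as well. Matrices supported on graphs of polynomials appear in DeVore's work on compressed sensing \cite{DeV07}. Cohen, Jayram and Nelson \cite{CJN18} gave simpler analyses of the sparse transform, one of them through Bernstein-type estimates. For $n$ points in dimension $d=n^{o(1)}$, H{\o}gsgaard et al.\ \cite{HKLNS24} achieve sparsity $O(\eps^{-1}(\log n/\log(1/\eps)+\log^{2/3}n\log^{1/3}d))$.

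Nelson and Nguyen \cite{NN13} proved the lower bound $\Omega(\eps^{-1}\log n/\log(1/\eps))$ for $n$ points, which corresponds to $\delta=1/\poly(n)$. Their bound applies to matrices chosen with knowledge of the points and to much larger $k$. Theorem~\ref{thm:lower} is stronger by a factor $\sqrt{\log(1/\eps)}$, but concerns distributions of optimal dimension only.

\subsection{Works on derandomizing the JL lemma}

Clarkson and Woodruff \cite{CW09} showed that $O(\log(1/\delta))$-wise independent signs suffice. The seed length of \cite{KMN11} comes from reducing the dimension in rounds while gradually increasing the independence. The same principle was used for load balancing \cite{CRSW13} and for fooling combinatorial rectangles \cite{GMRTV12}.

The work closest to our generator is that of Gopalan, Kane and Meka \cite{GKM14,GKM18}. For $n$ variables of $m$ bits each, they derandomize Hoeffding's inequality up to error $\delta$ with seed length $O(L\log^2L)$, where $L=m+\log(n/\delta)$. Their generator also fools halfspaces, which ours is not claimed to do. We borrow from them the idea of hashing terms into buckets in rounds, and from them and \cite{GMRTV12} the use of a pseudorandom table to shrink the alphabet. Our analysis is different. It saves a logarithmic factor, and it leaves $m+\log n$ with no overhead at all. For samplers that use an optimal or nearly optimal number of samples, see \cite{XZ25,ChW26}.

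\section{Conventions and Notation}\label{sec:notation}

Logarithms are to base $2$, and $\log\log z$ stands for $\max\{1,\log\log z\}$. We write $p=\log(1/\delta)$, $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$. For a matrix $T$, the Frobenius and operator norms are $\|T\|_F$ and $\|T\|_2$. For a function $f$ on a finite set, $\E f$ and $\Var f$ refer to a uniform input. The letter $P$ always denotes a power of $2$ with $P\ge2$, and $C_0,C_1,\dots$ are absolute constants, each at least $1$. We make no attempt to optimize constants.

A random string $z\in\{0,1\}^L$ is \emph{$\gamma$-biased} if $|\E(-1)^{\ip az}|\le\gamma$ for all $a\ne0$. Such a string can be sampled from $O(\log(L/\gamma))$ bits, with each of its bits computable in time $\poly(\log(L/\gamma))$ \cite{NN93,AGHP92}. For $\phi:\{0,1\}^L\to\R$, let $\an\phi$ be the sum of the absolute values of the Fourier coefficients of $\phi$. This norm is submultiplicative. It equals $1$ for the indicator of a subcube, and it is at most $2^w\max|\phi|$ if $\phi$ depends on $w$ bits. Replacing a uniform string by a $\gamma$-biased one changes the expectation of $\phi$ by at most $\gamma\an\phi$.

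We use three standard inequalities.
\begin{itemize}
\item (Bernstein \cite[Ch.~2]{BLM13}.) Let $S$ be a sum of independent mean-zero variables, each at most $B$ in absolute value, with total variance at most $\nu^2$. Then $\E S^t\le(C_0(\nu\sqrt t+Bt))^t$ for even $t$.
\item (Gaussian concentration \cite[Ch.~5]{BLM13}.) For a standard Gaussian vector $g$ and $a>0$, we have $\Pr[\|Tg\|_2>\|T\|_F+a\|T\|_2]\le e^{-a^2/2}$.
\item (Hypercontractivity \cite[Ch.~9]{OD14}.) A polynomial $Z$ of degree $2$ in independent uniform signs has $\E Z^t\le t^t(\E Z^2)^{t/2}$ for even $t$. The same then holds for $2t$-wise independent signs.
\end{itemize}

\section{Warmup: Short sums over small alphabets}\label{sec:warmup}

A single small-bias string already gives Bernstein's inequality for sums with few terms. This will be the base case of our generator.

\begin{lemma}\label{lem:transfer}
Let $S=\sum_aX_a$ be a function of a bit string. Suppose that, when the string is uniform, the $X_a$ are independent, have mean zero, are at most $B$ in absolute value, and have total variance at most $\nu^2$. Then for a $\gamma$-biased string, even $t$ and $\theta>0$,
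\[ \Pr[|S|>\theta]\le\Big(\frac{C_0(\nu\sqrt t+Bt)}{\theta}\Big)^t+\gamma\Big(\frac{\an S}{\theta}\Big)^t . \]
\end{lemma}
\begin{proof}
Apply Markov's inequality to $S^t$, and use $\an{S^t}\le\an S^t$.
\end{proof}

\begin{definition}
Fix $P$, and let $n_\ell=P2^{16\ell}$. An \emph{$(\ell,B,V)$-system} is a tuple $f$ of $n_\ell$ functions $f_i:\{0,1\}^\ell\to\R$ such that
\[ \E f_i=0,\qquad\max f_i-\min f_i\le B,\qquad\sum_i\E f_i^2\le VP . \]
For $y\in(\{0,1\}^\ell)^{n_\ell}$ we write $f(y)=\sum_if_i(y_i)$. Note that $|f_i|\le B$.
\end{definition}

\begin{lemma}\label{lem:base}
For $\ell\ge1$ there is a random $y$, sampled from $O(P\ell)$ bits, such that every $(\ell,3,3)$-system $f$ satisfies $\Pr[|f(y)|>36C_0P]\le2^{-P-1}$.
\end{lemma}
\begin{proof}
Put $M=2^\ell$ and let $y$ be $M^{-34P}$-biased. We have $\an f\le3Mn_\ell=3PM^{17}$. Apply Lemma~\ref{lem:transfer} with $t=2P$, $B=3$ and $\nu^2=3P$. Each of its two terms is at most $4^{-2P}$.
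\end{proof}

\section{Proof of Main Theorem}\label{sec:body}

We first state the generator. It is constructed in Section~\ref{sec:gen}.

\begin{theorem}\label{thm:gen}
Let $n,m\ge1$ and $N=m+\lceil\log n\rceil$. Using $O(N+P\log(2\min\{P,N\}))$ random bits, one can sample $Y_1,\dots,Y_n\in\{0,1\}^m$, each uniformly distributed and computable in time $\poly(N+P)$, with the following property. If functions $f_i:\{0,1\}^m\to\R$ and numbers $B,\nu,\beta_i\ge0$ satisfy
\[ |f_i-\E f_i|\le B+\beta_i,\qquad\sum_i\Var f_i\le\nu^2,\qquad\sum_i\beta_i^2\le\nu^2, \]
then
\[ \Pr\Big[\Big|\sum_i\big(f_i(Y_i)-\E f_i\big)\Big|>C_1(\nu\sqrt P+BP)\Big]\le2^{-P} . \]
\end{theorem}

We call $(Y_i)$ a \emph{$P$-Bernstein sequence}. Unless stated otherwise we apply the theorem with all $\beta_i=0$.

Our matrices have $s$ blocks of $b$ rows each, so $k=sb$. Block $r$ is given by functions $h_r:[d]\to[b]$ and $\sigma_r:[d]\to\{-1,1\}$. In this block, column $i$ has the single non-zero entry $\sigma_r(i)/\sqrt s$, in row $h_r(i)$. We call the sets $h_r^{-1}(j)$ \emph{buckets}. We may assume $k<d$, since otherwise the identity matrix will do.

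Fix a unit vector $x$ for the rest of this section and for Sections~\ref{sec:large} and~\ref{sec:rs}. The \emph{mass} of a set of coordinates is the sum of $x_i^2$ over it. Define
\[ Z_r=\sum_{\substack{i\ne i'\\h_r(i)=h_r(i')}}\sigma_r(i)\sigma_r(i')x_ix_{i'},\qquad
V_r=\sum_{\substack{i\ne i'\\h_r(i)=h_r(i')}}x_i^2x_{i'}^2, \]
with both sums over ordered pairs. Then $Z_r\ge-1$, $0\le V_r\le1$, and
\begin{equation}\label{eq:error}
\|Ax\|_2^2-1=\frac1s\sum_{r=1}^sZ_r .
\end{equation}
If $h_r$ is fixed and $\sigma_r$ is $4$-wise independent, then $\E Z_r=0$ and $\E Z_r^2=2V_r$.

Theorem~\ref{thm:gen} applies to bounded terms, so we will truncate the $Z_r$. The next two lemmas control what truncation removes, in parts (a) and (b) respectively. They are proved in Sections~\ref{sec:large} and~\ref{sec:rs}. Put $C_2=1+2C_1$.

\begin{lemma}\label{lem:large}
There are absolute constants $\theta\ge1$ and $C_3$, the latter a power of $2$, for which the following holds. Let $b\le2^P$ and $s=Pb$. Fix functions $h_r$ with $\sum_rV_r\le C_2P$, and fix signs $\tau_r(i)$. Let $\sigma_r(i)=\tau_r(i)\xi_r(i)$, where $\xi\in\{-1,1\}^{s\times d}$ is a $C_3P$-Bernstein sequence with $m=1$. Then
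\[ \Pr_\xi\Big[\sum_r(Z_r-\theta)_+>\theta P\Big]\le2^{-P} . \]
\end{lemma}

\begin{lemma}\label{lem:rs}
Let $c\ge1$ be an integer, let $t=64(c+3)$, and let $s=b=q$ be a power of $2$ with $q\ge(2t)^{64}$. Identify $[q]$ with $\F_q$. Let $\phi_1,\dots,\phi_d$ be $2t$-wise independent uniform polynomials over $\F_q$ of degree at most $c+1$, and put $h_r(i)=\phi_i(r)$. With probability at least $1-3q^{-c-1}$, the functions $h_r$ are such that $\sum_rV_r\le c+2$ and, for every $r$ and every $2t$-wise independent $\sigma_r$,
\[ \Pr_{\sigma_r}\big[|Z_r|>2t\sqrt{V_r}+q^{-1/32}\big]\le q^{-c-3} . \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may take $c$ to be a positive integer. Let $P$ be the least power of $2$ that is at least $p+2$. Take $t$ and the $h_r$ as in Lemma~\ref{lem:rs}, where $q$ is the least power of $2$ above $C\sqrt P/\eps$ and $C$ is a large constant depending on $c$. Since $\delta\ge\eps^c\ge q^{-c}$, we have $P\le6c\log q$, and hence $\sqrt P\le q^{1/32}$. Independently of the $h_r$, draw a $P$-Bernstein sequence $Y_1,\dots,Y_q$, and use $Y_r$ as the $O(\log d)$-bit seed of a $2t$-wise independent function $\sigma_r$.

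Fix functions $h_r$ satisfying the conclusion of Lemma~\ref{lem:rs}. Put $\theta_r=2t\sqrt{V_r}+q^{-1/32}$, and let $\bar Z_r$ be the point of $[-\theta_r,\theta_r]$ nearest to $Z_r$. It is a function of $Y_r$. Each $Y_r$ is uniform, so $\bar Z_r=Z_r$ for all $r$ except with probability $q^{-c-2}$. By the Cauchy-Schwarz inequality,
\[ |\E\bar Z_r|=|\E(Z_r-\bar Z_r)|\le\sqrt{2V_r\,q^{-c-3}}\le1/q . \]
Moreover $\Var\bar Z_r\le2V_r$ and $|\bar Z_r-\E\bar Z_r|\le2\theta_r$. Apply Theorem~\ref{thm:gen} with $B=2q^{-1/32}$, $\beta_r=4t\sqrt{V_r}$ and $\nu^2=16t^2(c+2)$. Except with probability $2^{-P}$,
\[ \Big|\sum_r\bar Z_r\Big|\le1+C_1\big(4t\sqrt{c+2}+2\big)\sqrt P\le C\sqrt P\le\eps q . \]
By \eqref{eq:error}, the total failure probability is at most $4q^{-c-1}+2^{-P}<\delta$.

We have $s=q=O(\eps^{-1}\sqrt p)$ and $k=q^2=O(\eps^{-2}p)$. The polynomials use $O(\log d)$ random bits. Theorem~\ref{thm:gen} is applied with $N=O(\log d)$ and $P=O(p)$, which gives the stated seed length and running time.
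\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\delta\ge\eps$, use part (b) with $c=1$. So assume $\delta<\eps$. Let $b$ be the least power of $2$ above $C/\eps$, for a large absolute constant $C$. Let $P$ be the least power of $2$ that is at least $\max\{p+2,\log b\}$, so that $P=O(p)$. Put $s=Pb$. Draw three independent sequences:
\begin{enumerate}
\item a $P$-Bernstein sequence of seeds for pairwise independent functions $h_1,\dots,h_s$;
\item a $P$-Bernstein sequence of seeds for $4$-wise independent sign functions $\tau_1,\dots,\tau_s$;
\item a $C_3P$-Bernstein sequence $\xi\in\{-1,1\}^{s\times d}$.
\end{enumerate}
Set $\sigma_r(i)=\tau_r(i)\xi_r(i)$. Each sequence has $N=O(\log d)$, which gives the stated seed length and running time. Also $s=O(\eps^{-1}p)$ and $k=Pb^2=O(\eps^{-2}p)$.

The variable $V_r\in[0,1]$ is a function of the seed of $h_r$, and $\Var V_r\le\E V_r\le1/b$. Theorem~\ref{thm:gen} with $B=1$ and $\nu^2=P$ shows that $\sum_rV_r\le C_2P$ except with probability $2^{-P}$. Fix such functions $h_r$. With $\theta$ from Lemma~\ref{lem:large}, write
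\[ Z_r=\bar Z_r+(Z_r-\theta)_+,\qquad\bar Z_r=\min\{Z_r,\theta\} . \]
Conditioning on the $\tau_r$ and applying Lemma~\ref{lem:large}, we get $\sum_r(Z_r-\theta)_+\le\theta P$ except with probability $2^{-P}$.

Next condition on $\xi$ instead. Then $\bar Z_r\in[-1,\theta]$ is a function of the seed of $\tau_r$, and for a uniform seed $\sigma_r$ is $4$-wise independent. Since $(z-\theta)_+\le z^2$, we have $|\E\bar Z_r|\le2V_r$. Also $\Var\bar Z_r\le2V_r$. Theorem~\ref{thm:gen} with $B=\theta+1$ and $\nu^2=2C_2P$ gives $|\sum_r\bar Z_r|=O(P)$ except with probability $2^{-P}$.

Altogether $|\sum_rZ_r|=O(P)$ except with probability $3\cdot2^{-P}<\delta$, and the implied constant does not depend on $C$. For large $C$ this bound is at most $CP\le\eps s$, and \eqref{eq:error} finishes the proof.
\end{proof}

\begin{remark}
\textup{The $\log\log$ factor enters only through Theorem~\ref{thm:gen}. A Bernstein sequence with seed length $O(N+P)$ would give seed length $O(\log(d/\delta))$ in both parts of Theorem~\ref{thm:main}. Our construction cannot give this as it stands, because each of its rounds spends $\Omega(P)$ fresh bits to keep its own failure probability below $2^{-P}$.}
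\end{remark}

\section{A high probability bound on the large blocks}\label{sec:large}

This section proves Lemma~\ref{lem:large}. We first pass from linear forms to norms, using a Gaussian linearization in the manner of Hsu, Kakade and Zhang \cite{HKZ12}.

\begin{lemma}\label{lem:norm}
Let $\xi\in\{-1,1\}^n$ be a $Q$-Bernstein sequence, where $Q$ exceeds a suitable absolute constant. For every matrix $T$ with $n$ columns,
\[ \Pr\big[\|T\xi\|_2>2C_1(\|T\|_F+\sqrt Q\|T\|_2)\big]\le2^{-Q/2} . \]
\end{lemma}
\begin{proof}
For $w\in\R^n$, Theorem~\ref{thm:gen} with $B=0$, $\beta_i=|w_i|$ and $\nu=\|w\|_2$ gives
\begin{equation}\label{eq:linear}
\Pr\big[\ip w\xi>C_1\sqrt Q\|w\|_2\big]\le2^{-Q} .
\end{equation}
Put $R=\|T\|_F+\sqrt Q\|T\|_2$, and let $g$ be an independent standard Gaussian vector. Then $\|T^\top g\|_2\le R$ except with probability $e^{-Q/2}\le2^{-Q/2}$. For fixed $\xi$, the event $\ip g{T\xi}\ge\frac12\sqrt Q\|T\xi\|_2$ has probability at least $e^{-Q/8-O(\log Q)}\ge2\cdot2^{-Q/2}$. So if $\|T\xi\|_2>2C_1R$, then with probability at least $2^{-Q/2}$ over $g$,
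\[ \ip{T^\top g}\xi>C_1\sqrt Q\,R\ge C_1\sqrt Q\|T^\top g\|_2 . \]
By \eqref{eq:linear}, this event has probability at most $2^{-Q}$ over $g$ and $\xi$ together. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
In each non-empty bucket of $h_r$, choose a coordinate with largest $|x_i|$ and call it the \emph{leader}. Let $T_r$ be the $b\times d$ matrix with entry $\tau_r(i)x_i$ in position $(h_r(i),i)$ for each non-leader $i$, and zeros elsewhere. Put $R_r=\|T_r\xi_r\|_2^2$. The leaders lie in distinct buckets and have mass at most $1$. Hence $\sqrt{1+Z_r}\le1+\sqrt{R_r}$, and so
\begin{equation}\label{eq:leader}
Z_r\le1+2R_r .
\end{equation}

We have $\|T_r\|_F\le1$. The rows of $T_r$ have disjoint supports, so $\omega_r:=\|T_r\|_2^2$ is the largest non-leader mass of a bucket. A bucket of mass $w$ whose leader has mass $w_0$ contributes at least $w(w-w_0)\ge(w-w_0)^2$ to $V_r$. Therefore $\omega_r^2\le V_r$.

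Give block $r$ the weight $u_r=\min\{P,1/\omega_r\}\in[1,P]$. Call $I\subseteq[s]$ \emph{small} if $u(I):=\sum_{r\in I}u_r\le2P$. Since $e^{-z}\le z^{-2}$ for $z>0$, we have $e^{-u_r}\le\omega_r^2+e^{-P}$. Also $se^{-P}\le P$, because $b\le2^P$. So the number of small sets is at most
\[ \sum_Ie^{2P-u(I)}=e^{2P}\prod_r(1+e^{-u_r})\le\exp\Big(2P+\sum_rV_r+se^{-P}\Big)\le e^{(C_2+3)P} . \]
For small $I$, the block-diagonal matrix with blocks $\sqrt{u_r}\,T_r$, $r\in I$, has Frobenius norm at most $\sqrt{2P}$ and operator norm at most $1$. Apply Lemma~\ref{lem:norm} to it with $Q=C_3P$, and take a union bound. If $C_3$ is large enough, then except with probability $2^{-P}$,
\begin{equation}\label{eq:small}
\sum_{r\in I}u_rR_r\le C_4P\quad\text{for every small }I,
\end{equation}
where $C_4=4C_1^2(\sqrt2+\sqrt{C_3})^2$.

Assume \eqref{eq:small}, and let $J=\{r:R_r>C_4\}$. If $J$ were not small, then adding its elements one at a time would produce $I\subseteq J$ with $P<u(I)\le2P$, contradicting \eqref{eq:small}. So $J$ is small, and $\sum_{r\in J}R_r\le C_4P$. With $\theta=1+2C_4$, inequality \eqref{eq:leader} gives $\sum_r(Z_r-\theta)_+\le2\sum_{r\in J}R_r\le\theta P$.
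\end{proof}

\section{A high probability bound for Reed-Solomon hashing}\label{sec:rs}

\begin{proof}[Proof of Lemma~\ref{lem:rs}]
Call coordinate $i$ \emph{heavy} if $x_i^2\ge q^{-1/4}$, and \emph{light} otherwise. There are at most $q^{1/4}$ heavy coordinates. Each $h_r$ is $2t$-wise independent, and $2t\le q^{1/64}$. We show that each of the following fails with probability at most $q^{-c-1}$.
\begin{enumerate}
\item[(i)] $\sum_rV_r\le c+2$.
\item[(ii)] In every block, fewer than $2t$ heavy coordinates share a bucket with another heavy coordinate.
\item[(iii)] In every bucket of every block, the light coordinates have mass at most $q^{-1/8}$.
\end{enumerate}

For (i), distinct polynomials agree in at most $c+1$ points, so
\[ \sum_rV_r\le c+1+q\sum_{i\ne i',\ \phi_i=\phi_{i'}}x_i^2x_{i'}^2 . \]
The last term has expectation at most $q^{-c-1}$, and we apply Markov's inequality.

If (ii) fails in block $r$, there is a forest with $t$ edges on the heavy coordinates in which the two ends of every edge collide under $h_r$. There are at most $q^{t/2}$ forests, and each has this property with probability $q^{-t}$. So (ii) fails with probability at most $q^{1-t/2}\le q^{-c-1}$.

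For (iii), expand the $t$th moment of the light mass of one bucket, one factor at a time. A new index contributes a total factor of at most $1/q$, and a repeated index a total factor of at most $tq^{-1/4}$. The moment is thus at most $(2tq^{-1/4})^t$. So (iii) fails with probability at most $q^2(2tq^{-1/8})^t\le q^{2-7t/64}\le q^{-c-1}$.

Now assume (i)--(iii). Write $Z_r=Z_r'+Z_r''$, where $Z_r'$ collects the pairs in which both coordinates are heavy. By (ii), $Z_r'$ has fewer than $4t^2$ terms, so $|Z_r'|\le2t\sqrt{V_r}$ by the Cauchy-Schwarz inequality. By (iii), the other pairs contribute at most $2q^{-1/8}$ to $V_r$, so $\E(Z_r'')^2\le4q^{-1/8}$. Hypercontractivity gives
\[ \Pr_{\sigma_r}[|Z_r''|>q^{-1/32}]\le(2tq^{-1/32})^t\le q^{-t/64}=q^{-c-3} . \qedhere\]
\end{proof}

\section{A generator for Bernstein's inequality}\label{sec:gen}

We prove Theorem~\ref{thm:gen} by repeatedly replacing a system with a smaller one, until Lemma~\ref{lem:base} becomes affordable. The next lemma describes one round.

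\begin{lemma}\label{lem:round}
There is an absolute constant $\ell_0\ge64$ for which the following holds. Let $\ell\ge\max\{\ell_0,\log\log P\}$ and $\ell'=\ell-\lfloor\ell/16\rfloor$. Using $O(P+\ell)$ random bits one can sample a map
\[ \Phi:(\{0,1\}^{\ell'})^{n_{\ell'}}\to(\{0,1\}^{\ell})^{n_\ell} \]
with this property. For every $(\ell,B,V)$-system $f$ with $B,V\le3$, with probability at least $1-2^{-P}/\ell$ there is an $(\ell',B+1/\ell,V+1/\ell)$-system $f'$ such that
\[ |f(\Phi(y))-f'(y)|\le217P/\ell\quad\text{for all }y . \]
Each symbol of $\Phi(y)$ is computed from one symbol of $y$ in time $\poly(P+\ell)$.
\end{lemma}

\begin{proof}
Write $M=2^\ell$, $M'=2^{\ell'}$, $n=n_\ell$, $n'=n_{\ell'}$ and $g=n/n'$. Then $g\le M$, $n'\ge PM^{15}$ and $M'\ge M^{15/16}$. Let $t=\lceil4P/\ell\rceil$, so that $t\le P$ and
\begin{equation}\label{eq:t}
M^{-t/2}\le2^{-P}M^{-1/4} .
\end{equation}
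Let $\gamma=M^{-Ct}$ for a large absolute constant $C$. We use throughout that $\ell_0$ is large.

\paragraph{The map.} Let $w=\log n'$. Since $\log P\le M$, we have $w\le2M$. Let $a_1,\dots,a_D\in\F_2^w$ list the outputs, over all seeds, of an $M^{-5}$-biased generator. Then $D$ is a power of $2$ and $D\le M^{O(1)}$.

Identify the index set $[n]$ with $[g]\times\F_2^w$, and call $\rho$ the \emph{row} of the index $i=(\rho,z)$. From one $\gamma$-biased string, read a \emph{label} $(\lambda_i,\chi_i)\in[D]\times[M]$ for every $i$. Index $i$ is sent to the \emph{cell} $\kappa(i)=z+a_{\lambda_i}\in\F_2^w$. The \emph{color} $\chi_i$ is used only in the analysis. From a second, independent $\gamma$-biased string, read a table of symbols $W_{i,v}\in\{0,1\}^\ell$, for $i\in[n]$ and $v\in\{0,1\}^{\ell'}$. The $n'$ symbols of $y$ are indexed by cells, and we set
\[ \Phi(y)_i=W_{i,\,y_{\kappa(i)}} . \]
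Both strings have length $PM^{O(1)}$, so the seed length is $O(\log P+t\ell)=O(P+\ell)$.

\paragraph{Removing conflicts.} Let $H$ be the set of indices with $\max|f_i|>M^{-3}$. Since $\max f_i^2\le M\,\E f_i^2$, we have $|H|\le3PM^7$. A \emph{conflict} is a set of distinct indices, together with a choice of a label for each, of one of two types:
\begin{enumerate}
\item two indices of $H$ whose chosen labels send them to the same cell;
\item eighteen indices in one row whose chosen labels give them the same cell and the same color.
\end{enumerate}
A conflict \emph{occurs} if its indices receive the chosen labels. For each cell, row and color, exactly $D$ pairs (index, label) match them. In particular there are at most $PM^{O(1)}$ conflicts.

Suppose for the moment that the labels are uniform and independent. The expected number of occurring conflicts of the second type is at most
\[ n'gM\cdot D^{18}(DM)^{-18}=P/M . \]
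For the first type, let $\mu(z)\le g$ count the rows $\rho$ with $(\rho,z)\in H$, and let $\psi$ be the distribution of $a_\lambda$ for uniform $\lambda$. The expected number is at most $\|\mu*\psi\|_2^2$. By Parseval's identity,
\[ \|\mu*\psi\|_2^2\le\frac{|H|^2}{n'}+M^{-10}\|\mu\|_2^2\le\frac{|H|^2}{n'}+M^{-9}|H|\le\frac{12P}M . \]

We now count disjoint conflicts, as in Erd\H{o}s and Tetali \cite{ET90}. Given $t$ conflicts on pairwise disjoint index sets, the event that they all occur is a subcube. Its probability under the actual labels exceeds the product of the $t$ uniform probabilities by at most $\gamma$. Using $t!\ge(t/e)^t$ and $t\ge4P/\ell$, the probability that some $t$ disjoint conflicts occur is at most
\[ \frac{(13P/M)^t+\gamma(PM^{O(1)})^t}{t!}\le\Big(\frac{9\ell}M\Big)^t+\gamma M^{O(t)}\le2M^{-t/2} . \]

Fix labels for which this does not happen. Take a maximal family of disjoint occurring conflicts and \emph{discard} their indices. At most $18(t-1)\le72P/\ell$ indices are discarded, and together they contribute at most $216P/\ell$ in absolute value to $f(\Phi(y))$. Let $I_j$ be the set of remaining indices in cell $j$. By maximality, $I_j$ contains at most one index of $H$, and $|I_j|\le17gM\le17M^2$.

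\paragraph{The new system.} Define
\[ F_j(v)=\sum_{i\in I_j}f_i(W_{i,v}),\qquad f'_j=F_j-\frac1{M'}\sum_vF_j(v) . \]
The indices of $I_j\setminus H$ contribute at most $17/M$ in absolute value to $F_j$. So for every table,
\[ |F_j|\le4,\qquad\max f'_j-\min f'_j\le B+34/M\le B+1/\ell . \]
Put $\nu_j^2=\sum_{i\in I_j}\E f_i^2$ and
\[ S_1=\frac1{M'}\sum_{j,v}F_j(v),\qquad S_2=\frac1{M'}\sum_{j,v}\big(F_j(v)^2-\nu_j^2\big) . \]
Then $\sum_j\E(f'_j)^2\le VP+S_2$, and $|f(\Phi(y))-f'(y)|\le216P/\ell+|S_1|$ for all $y$. It remains to show that $|S_1|$ and $|S_2|$ are at most $P/\ell$.

For a uniform table, the $F_j(v)$ are independent, with mean $0$ and variance $\nu_j^2$. Each of $S_1$ and $S_2$ is then a sum of independent mean-zero terms, at most $16/M'$ in absolute value, with total variance at most $48P/M'$. As functions of the table, $\an{F_j(v)}\le17M^2\cdot3M$, so $\an{S_1}$ and $\an{S_2}$ are at most $PM^{O(1)}$. Apply Lemma~\ref{lem:transfer} with the moment $2t\le2P$. For $S\in\{S_1,S_2\}$,
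\[ \Pr[|S|>P/\ell]\le\Big(\frac{42C_0\ell}{\sqrt{M'}}\Big)^{2t}+\gamma M^{O(t)}\le2M^{-t/2} . \]
The total failure probability is at most $6M^{-t/2}$, which is at most $2^{-P}/\ell$ by \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We first treat the normalized case
\begin{equation}\label{eq:normal}
\E f_i=0,\qquad|f_i|\le1,\qquad\sum_i\E f_i^2\le P,
\end{equation}
and show that $|\sum_if_i(Y_i)|=O(P)$ except with probability $2^{-P}$. If $P\ge n$ this holds for any constant sequence, so assume $P<n$.

By adding zero functions and unused input bits, regard $f$ as an $(N,2,1)$-system. Put $\ell_1=N$. As long as $\ell_j\ge\max\{\ell_0,\log\log P\}$, draw an independent map $\Phi_j$ from Lemma~\ref{lem:round} and set $\ell_{j+1}=\ell_j-\lfloor\ell_j/16\rfloor\le\frac{31}{32}\ell_j$. Suppose there are $L$ such rounds. Draw $y$ independently from Lemma~\ref{lem:base} with $\ell=\ell_{L+1}$, and output $\Phi_1(\Phi_2(\cdots\Phi_L(y)))$.

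We have $\sum_{j\le L}1/\ell_j\le32/\ell_0\le1/2$. Apply Lemma~\ref{lem:round} in each round, conditionally on the earlier rounds. The parameters $B$ and $V$ never exceed $3$, the errors add up to at most $109P$, and the failure probabilities add up to at most $2^{-P-1}$. Together with Lemma~\ref{lem:base}, this gives $|\sum_if_i(Y_i)|\le(109+36C_0)P$ except with probability $2^{-P}$.

The rounds with $\ell_j>P$ use $O(\sum_j\ell_j)=O(N)$ random bits in total. There are $O(\log(2\min\{P,N\}))$ other rounds, and each uses $O(P)$ bits. The string $y$ uses $O(P\log\log P)$ bits, which is within the claimed bound because $\log P\le N$. To compute one output symbol, follow its index through the maps $\kappa$ and then read the tables in reverse order. Finally, add one independent uniform string of $m$ bits, modulo $2$, to all the $Y_i$. This makes each $Y_i$ uniform. It preserves the tail bound, since \eqref{eq:normal} is invariant under shifting the inputs.

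In the general case, at most $P$ indices have $\beta_i>\nu/\sqrt P$. By the Cauchy-Schwarz inequality they contribute at most $BP+\nu\sqrt P$ in absolute value. For the other indices, the functions $(f_i-\E f_i)/(B+\nu/\sqrt P)$ satisfy \eqref{eq:normal}. So the theorem holds with $C_1=110+36C_0$.
\end{proof}

\appendix
\section*{Appendix}

\section{Optimality of the sparsity}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The JL property forces the inner product of two random columns to have Gaussian tails, while sparsity forces it to have large moments. Testing on vectors of small support follows \cite{DKS10,KN14}, and bounding moments through tensor powers goes back to Welch \cite{Wel74}.

In this appendix implied constants may depend on $K$, and $c_K$ is sufficiently small. Adding zero rows, we may assume $k=\lfloor K\eps^{-2}p\rfloor$. Let $a_1,\dots,a_d$ be the columns of the random matrix $A$, and let $i_0,i_1,\dots$ be independent uniform indices in $[d]$. Let $u$ and $v$ be $a_{i_0}$ and $a_{i_1}$, where a column is replaced by $0$ if its squared norm lies outside $[1/2,3/2]$. Then $\Pr[u=0]\le\delta$. Put $X=\ip uv$, so that $|X|\le3/2$. We write $\E[Y;\mathcal E]$ for the expectation of $Y$ times the indicator of $\mathcal E$.

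\begin{lemma}\label{lem:star}
For an integer $1\le t\le\max\{p,4/\eps^2\}$ and independent uniform signs $\tau_j$,
\begin{equation}\label{eq:star}
\Pr\Big[\Big|\sum_{j=1}^t\tau_j\ip{a_{i_0}}{a_{i_j}}\Big|>\eps\sqrt t\Big]\le3\delta .
\end{equation}
Moreover, for every $\ell\ge2$,
\begin{equation}\label{eq:tails}
\Pr[|X|>\eps]\le6\delta,\qquad\E\big[|X|^\ell;|X|\le\eps\big]\le O(\eps^2\ell/p)^{\ell/2} .
\end{equation}
\end{lemma}
\begin{proof}
The indices $i_0,\dots,i_t$ are distinct except with probability $(t+1)^2/d\le\delta$. If they are, put $y=t^{-1/2}\sum_{j\ge1}\tau_je_{i_j}$. The vectors $x^\pm=(e_{i_0}\pm y)/\sqrt2$ have unit length, and $\|Ax^+\|_2^2-\|Ax^-\|_2^2=2\ip{a_{i_0}}{Ay}$. The JL property for $x^+$ and $x^-$ gives \eqref{eq:star}.

Given $A$ and $i_0$, the events $\tau_j\ip{a_{i_0}}{a_{i_j}}>\eps/\sqrt t$ are independent and equally likely. If all of them hold, so does the event in \eqref{eq:star}. By Jensen's inequality, $\Pr[|X|>\eps/\sqrt t]\le2(3\delta)^{1/t}\le6\cdot2^{-p/t}$ for $t\le p$, and the last bound is trivial for $t>p$. The case $t=1$ is the first claim in \eqref{eq:tails}. For $0<z\le\eps$, taking $t=\lceil\eps^2/z^2\rceil$ gives $\Pr[|X|>z]\le6\cdot2^{-pz^2/(2\eps^2)}$. Integrating this gives the second claim.
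\end{proof}

\begin{lemma}\label{lem:lower1}
$s=\Omega(\eps^{-1}\sqrt p)$.
\end{lemma}
\begin{proof}
We first remove the columns that have too many large inner products. For integers $0\le j\le\log(2/\eps)$, let
\[ \pi_j=\Pr\big[|\ip{a_{i_0}}{a_{i_1}}|>2^j\eps\bigm|A,i_0\big],\qquad W=\sum_j4^j\pi_j . \]
Take $t=4^j$ in \eqref{eq:star}. If one term of the sum exceeds $2^j\eps$ in absolute value, then so does the sum, with probability at least $1/2$ over the signs. Hence $\E[1-(1-\pi_j)^t]\le6\delta$, and so $\E\min\{1,4^j\pi_j\}\le12\delta$. Summing over $j$ gives $\E\min\{1,W\}\le24\delta\log(1/\eps)$. Put $\eta=1/(512k\eps^2)\le1$. By the hypothesis on $\delta$,
\[ \Pr[W>\eta]=O(\delta p\log(1/\eps))\le1/10 . \]
For this proof only, also replace by $0$ every column with $W>\eta$. This preserves \eqref{eq:tails}. By Markov's inequality we can fix a matrix $A$ in which at most half of the columns have been replaced and for which
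\begin{equation}\label{eq:fixed}
\E[X^4;|X|\le\eps]=O(1/k^2),\qquad\E[X^2;|X|>\eps]\le4\eps^2\eta=\frac1{128k} .
\end{equation}

Now $u$ and $v$ are independent and identically distributed. The matrix $\Sigma=\E uu^\top$ has trace at least $1/4$, and $\|\Sigma\|_F^2=\E X^2\le L/k$ for some $L=O(1)$. Let $J$ be the set of rows $i$ with $\Pr[u_i\ne0]\le64Ls/k$. At most $k/(64L)$ rows lie outside $J$, so by the Cauchy-Schwarz inequality they contribute at most $1/8$ to the trace. Put $Y=\sum_{i\in J}u_iv_i$. Then
\[ \E XY=\sum_{i\in J,\ i'\in[k]}\Sigma_{i,i'}^2\ge\sum_{i,i'\in J}\Sigma_{i,i'}^2=\E Y^2\ge\frac1{64k} . \]
The Cauchy-Schwarz inequality now gives $\E[X^2;Y\ne0]\ge\E Y^2\ge1/(64k)$. On the other hand, $\Pr[Y\ne0]\le64Ls^2/k$, so \eqref{eq:fixed} gives
\[ \E[X^2;Y\ne0]\le\frac1{128k}+O\Big(\frac1k\sqrt{\frac{s^2}k}\Big) . \]
Therefore $s^2=\Omega(k)=\Omega(\eps^{-2}p)$.
\end{proof}

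\begin{lemma}\label{lem:lower2}
There is $C=C(K)$ such that $s=\Omega(\eps^{-1}p/\sqrt{\log(1/\eps)})$ whenever $p\ge C\log(1/\eps)$.
\end{lemma}
\begin{proof}
Let $j=\lfloor p/(C\log(1/\eps))\rfloor\ge1$. Then $\eps p/(2C)\le j\le k$. For $C$ large enough,
\begin{equation}\label{eq:j}
(124C^2K\eps^{-6})^j\le\delta^{-1/2} .
\end{equation}
It follows that $6\delta(3/2)^{4j}\le(\eps^2j/p)^{2j}$, so \eqref{eq:tails} gives
\begin{equation}\label{eq:upper}
\E X^{4j}\le O(\eps^2j/p)^{2j} .
\end{equation}

We next show that $u$ is rarely concentrated on $j$ rows. Let $\mathcal S$ be the set of vectors of squared norm in $[1/2,3/2]$ that lie within distance $1/8$ of a vector with at most $j$ non-zero entries. By the volume bound for nets, $\mathcal S$ is covered by $\binom kj21^j$ balls of radius $1/4$. This number is at most $\delta^{-1/2}$, by \eqref{eq:j} and $k/j\le2CK\eps^{-3}$. Two vectors of $\mathcal S$ in the same ball have inner product at least $3/8>\eps$. Since $u$ and $v$ are independent and identically distributed given $A$, the Cauchy-Schwarz inequality gives
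\[ \Pr[u\in\mathcal S]^2\le\delta^{-1/2}\Pr[|X|>\eps]\le6\sqrt\delta . \]
So with probability at least $1/2$, the squares of the entries of $u$ other than the $j$ largest sum to more than $1/64$. At most $s$ of these entries are non-zero, so their fourth powers then sum to at least $2^{-12}/s$. Choosing the elements of $J$ one at a time, we obtain
\[ \E\sum_{|J|=j}\ \prod_{i\in J}u_i^4\ge\frac12\cdot\frac{(2^{-12}/s)^j}{j!} . \]

The conditional moment $\E[X^{4j}\mid A]$ is the sum of the squares of the entries of the tensor $\E[u^{\otimes4j}\mid A]$. For each set $J$ of $j$ rows, $(4j)!/24^j$ of these entries equal $\E[\prod_{i\in J}u_i^4\mid A]$. We keep only those entries and apply the Cauchy-Schwarz inequality over $J$ and $A$. Using $\binom kj\le k^j/j!$ and $(4j)!/j!\ge j^{3j}$,
\[ \E X^{4j}\ge\frac{(4j)!}{24^j\binom kj}\cdot\frac{(2^{-12}/s)^{2j}}{4\,j!^2}\ge\Omega\Big(\frac{j^3}{ks^2}\Big)^j . \]
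Comparison with \eqref{eq:upper} yields $s^2=\Omega(jp^2/(k\eps^4))=\Omega(\eps^{-2}p^2/\log(1/\eps))$.
\end{proof}

Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:lower1} when $p<C\log(1/\eps)$, and from Lemma~\ref{lem:lower2} otherwise.

\end{document}
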